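\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb,upref}
\usepackage[mathcal]{euscript}

\newcommand{\bydef}{:=}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\frd}{\mathfrak{d}}
\newcommand{\frf}{\mathfrak{f}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frl}{\mathfrak{l}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\frsp}{\mathfrak{sp}}
\newcommand{\frpsl}{\mathfrak{psl}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\AAut}{\mathbf{Aut}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
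\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sq}{Sq}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{romanenumerate}
 {\begin{enumerate}\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}}
 {\end{enumerate}}

\begin{document}

\title[Automorphism groups of Lie algebras in low characteristics]{Lie algebras with prescribed automorphism group in low characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Over any field of characteristic $2$, every affine algebraic group is shown to be the automorphism group of a finite-dimensional perfect Lie algebra. No other characteristic has this property. Over an algebraically closed field of characteristic $3$, every finite group is the automorphism group of a Lie algebra, but $\Spin_{18}$ is not. In the remaining characteristics, a nonzero Lie algebra over an algebraically closed field always has infinitely many automorphisms. Over algebraically closed fields of characteristic $2$, every finite group is also realized by a semisimple restricted Lie algebra, and there is a Lie algebra of dimension $29$, simple modulo its center, whose only automorphism is the identity.
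\end{abstract}

\maketitle

\section{Introduction}

All Lie algebras in this paper are finite-dimensional over a field $\FF$. If $\FF$ is algebraically closed, the automorphisms of a finite-dimensional algebra form a linear algebraic group, always taken here with its reduced structure. The group of type $G_2$, for instance, is the automorphism group of the Cayley algebra. Gordeev and Popov \cite{GP} proved that, over a field with enough elements, every linear algebraic group is the automorphism group of a simple nonassociative algebra. Milne \cite{Milne} obtained a version for group schemes. No identities are imposed on the algebras in these results.

Lie algebras behave differently, because they come with inner derivations, and one expects to exponentiate some of these. Thus, over an algebraically closed field of characteristic $0$, a nonzero Lie algebra has infinitely many automorphisms. In characteristic $p>0$ a derivation need not be tangent to the automorphism group. Still, Premet and Strade \cite[\S 6]{PS06} conjectured that every \emph{simple} Lie algebra over an algebraically closed field has an infinite automorphism group. For $p>3$ this follows from the classification.

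Recall that a Cayley algebra $\cC$ has a nonsingular norm $q$, with polar form $b_q$, and denote by $\cC^0$ its subspace of trace zero elements. In characteristics $3$ and $2$, Cayley algebras give simple Lie algebras with unusually large automorphism groups. In characteristic $3$, $\cC^0$ is a form of $\frpsl_3(\FF)$ and has a group of type $G_2$. In characteristic $2$, $\Der(\cC)$ is isomorphic to $\frpsl_4(\FF)$ and has a group of type $C_3$. These groups were found by Steinberg \cite{Steinberg}. The corresponding group schemes and twisted forms are studied by Castillo-Ramirez and Elduque \cite{CE}, and the group schemes of all the classical simple Lie algebras by Kochetov and Yadav \cite{KY}. The two algebras above, like those of type $D_n$ in characteristic $2$, also have exceptional central extensions, determined by van der Kallen \cite{vdK}.

Our purpose is to use these phenomena to decide in which characteristics Lie algebras realize all algebraic groups, and in which they realize all finite groups. For nonzero Lie algebras over an algebraically closed field $\FF$, the answer is as follows:
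\begin{itemize}
\item \emph{Every linear algebraic group is the automorphism group of a Lie algebra if and only if the characteristic of $\FF$ is $2$.}
\item \emph{Some finite group is the automorphism group of a Lie algebra if and only if the characteristic of $\FF$ is $2$ or $3$, and then every finite group is.}
\end{itemize}

Section \ref{se:other} deals with characteristic different from $2$ and $3$. There the automorphism group is always infinite, as a short consequence of results of Block, Premet and Strade.

Characteristic $3$ is treated in Section \ref{se:char3}. Every finite group is realized by a central extension of a direct sum of copies of $\cC^0$ (Theorem \ref{th:finite3}). On the other hand, $\Spin_{18}$ does not occur (Theorem \ref{th:spin}). The proof of this uses no classification of simple Lie algebras.

Section \ref{se:char2} contains the main result, Theorem \ref{th:main}, which realizes every affine algebraic group over an arbitrary field of characteristic $2$. As a consequence, the torsors under any smooth affine algebraic group classify the separably split twisted forms of a single Lie algebra. We also show that the conjecture of Premet and Strade becomes false if `simple' is weakened to `semisimple and restricted', or to `perfect and simple modulo the center'. The conjecture itself is not settled here.

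\medskip

\section{Characteristic different from $2$ and $3$}\label{se:other}

Assume in this section that $\FF$ is algebraically closed. In characteristic not $2$, an element $x$ of a Lie algebra $\cL$ is called \emph{extremal} if $\ad_x^2(\cL)\subseteq\FF x$, and a \emph{sandwich} if $\ad_x^2=0$. Two known results will be needed.

First, by Block's theorem \cite{Block}, a nonabelian minimal ideal of a Lie algebra is either simple or, in characteristic $p>0$, isomorphic to
\[
S\otimes\FF[X_1,\ldots,X_m]/(X_1^p,\ldots,X_m^p)
\]
with $S$ simple and $m\geq 1$. In the latter case the elements of $S\otimes(X_1\cdots X_m)^{p-1}$ are sandwiches of this ideal.

Second, in characteristic different from $2$ and $3$, every simple Lie algebra contains a nonzero extremal element. For a classical algebra take a long root vector. A nonclassical one contains nonzero sandwiches. This is due to Premet \cite{Premet} for $p>5$. For all $p\geq 5$ it follows from the classification \cite{PS08}, since the last nonzero term of the standard filtration of a Cartan type or Melikyan algebra consists of sandwiches.

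\begin{theorem}\label{th:infinite}
Over an algebraically closed field of characteristic different from $2$ and $3$, the automorphism group of any nonzero Lie algebra $\cL$ is infinite.
\end{theorem}
\begin{proof}
We may assume that $\cL$ is not abelian. Let $Z$ be its center, and let $I$ be a minimal ideal of $\bar\cL\bydef\cL/Z$. By the results above, there are $0\ne x\in I$ and $f\in I^*$ with $[x,[x,u]]=f(u)x$ for all $u\in I$.

Take $d\in\bar\cL$ and put $y=[d,x]\in I$. Applying $\ad_d$ to this identity gives
\[
[y,[x,u]]+[x,[y,u]]=f(u)y-f([d,u])x.
\]
Set $u=y$ and apply $\ad_x$. We obtain $f(y)[y,x]=f(y)[x,y]$, so either $f(y)=0$ or $[x,y]=0$. In both cases $[x,[x,y]]=0$. Hence $\ad_x^3=0$ on $\bar\cL$.

Let $X\ne 0$ be the inner derivation of $\cL$ defined by a preimage of $x$. Then $X^3(\cL)\subseteq Z$, so $X^4=0$ and $[X^ia,X^jb]=0$ for all $a,b\in\cL$ whenever $i+j\geq 5$. Since $4!$ is invertible, the Leibniz rule shows that $\sum_{i=0}^3t^iX^i/i!$ is an automorphism for every $t\in\FF$.
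\end{proof}

\medskip

\section{Characteristic $3$}\label{se:char3}

\subsection{Finite groups}

The field $\FF$ is still algebraically closed. The next two lemmas hold in any characteristic, and will be used again in Section \ref{se:char2}. The first one rests on the standard correspondence between skew derivations and central extensions (see, e.g., \cite{BGLL}).

\begin{lemma}\label{le:central}
Let $\frg$ be a direct sum of simple Lie algebras, and let $b$ be a nondegenerate symmetric bilinear form on $\frg$ invariant under $\Aut(\frg)$. Let $\cD$ be an $\Aut(\frg)$-invariant space of derivations containing $\ad_\frg$, such that $b(dx,x)=0$ for all $d\in\cD$ and $x\in\frg$. Then, for any subspace $U$ of $\cD/\ad_\frg$, there is a perfect Lie algebra $\cL$, with center $Z$ of dimension $\dim U$, such that $\cL/Z\cong\frg$ and $\Aut(\cL)$ is isomorphic to the stabilizer of $U$ in $\Aut(\frg)$.
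\end{lemma}
\begin{proof}
The form $b$ is invariant under $\ad_\frg$. For $d\in\cD$, the alternating form $c_d(x,y)\bydef b(dx,y)$ is a $2$-cocycle, because
\[
c_d([x,y],z)=b(dx,[y,z])+b(dy,[z,x])=-c_d([y,z],x)-c_d([z,x],y).
\]
Note that $c_{\ad_a}(x,y)=b(a,[x,y])$. Let $d_1,\ldots,d_m\in\cD$ represent a basis of $U$, and let $\cL=\frg\oplus\FF^m$ be the central extension defined by $(c_{d_1},\ldots,c_{d_m})$. Its center is $\FF^m$.

A linear form $x+z\mapsto b(a,x)+\sum\alpha_iz_i$ vanishes on $[\cL,\cL]$ only if $\ad_a+\sum\alpha_id_i=0$, that is, only if it is zero. Hence $\cL$ is perfect.

Any automorphism of $\cL$ has the form
\[
x+z\mapsto gx+\bigl(b(a_i,x)\bigr)_{i}+\theta z,
\]
with $g\in\Aut(\frg)$, $a_i\in\frg$ and $\theta\in\GL_m(\FF)$. Such a map preserves the bracket if and only if $g^{-1}d_ig=\ad_{a_i}+\sum_j\theta_{ij}d_j$ for all $i$. Given $g$, these equations have a solution precisely when $g$ stabilizes $U$, and the solution is then unique.
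\end{proof}

The second lemma is a linear version of the description of a finite group as the group of symmetries of its colored Cayley graph.

\begin{lemma}\label{le:wreath}
Let $W\ne 0$ be a finite-dimensional vector space, and let $H$ be a subgroup of $\GL(W)$ containing no scalar map other than the identity. For any finite group $\Gamma$, there are a finite set $X$ and a subspace $U$ of $W^X$ whose stabilizer in the wreath product $H\wr\Sym(X)$ is isomorphic to $\Gamma$.
\end{lemma}
\begin{proof}
Choose a basis $\cT$ of $\End(W)$ consisting of invertible maps and containing $\id$. Put $J\bydef\{0,1\}\sqcup(\Gamma\times\cT)$. Let $U_0$ be the space of pairs $(f,f')$ of maps $\Gamma\to W$. For $\gamma\in\Gamma$ and $j\in J$, define surjective linear maps $p_{\gamma,j}:U_0\to W$ by
\[
\begin{gathered}
p_{\gamma,0}(f,f')=f(\gamma),\qquad p_{\gamma,1}(f,f')=f'(\gamma),\\
p_{\gamma,(\delta,T)}(f,f')=f'(\gamma\delta)-Tf(\gamma).
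\end{gathered}
\]
Their kernels are pairwise different.

Choose finite subsets $\Lambda_j$ of $\FF^\times$, all containing $1$ and of pairwise different sizes, with $\Lambda_0=\{1\}$. Let $X$ be the set of triples $x=(\gamma,j,c)$ with $c\in\Lambda_j$, and write $p_x=c\,p_{\gamma,j}$. Let $U$ be the image of the injective map $(p_x)_{x\in X}:U_0\to W^X$. The group $\Gamma$ permutes $X$ by left multiplication on the first entry, and this faithful action stabilizes $U$.

Conversely, suppose that the element of the wreath product given by $\pi\in\Sym(X)$ and $(h_x)\in H^X$ stabilizes $U$. Then there is $\theta\in\GL(U_0)$ with
\begin{equation}\label{eq:theta}
p_{\pi(x)}\theta=h_xp_x\qquad\text{for all }x\in X.
\end{equation}
In particular $\theta(\ker p_x)=\ker p_{\pi(x)}$. The subspace $\ker p_{\gamma,j}$ occurs exactly $\lvert\Lambda_j\rvert$ times among these kernels, so $\pi$ preserves the entry $j$.

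The cases $j=0,1$ show that $\theta(f,f')=(\tilde f,\tilde f')$, where
\[
\tilde f(\sigma(\gamma))=k_\gamma f(\gamma),\qquad \tilde f'(\sigma'(\gamma))=k'_\gamma f'(\gamma),
\]
for some permutations $\sigma,\sigma'$ of $\Gamma$, $k_\gamma\in H$ and $k'_\gamma\in\GL(W)$. The case $j=(\delta,T)$ then gives
\[
\sigma'(\gamma\delta)=\sigma(\gamma)\delta,\qquad k'_{\gamma\delta}T=Tk_\gamma,
\]
for all $\gamma,\delta\in\Gamma$ and $T\in\cT$. Hence $\sigma=\sigma'$ is the left multiplication by some $\eta\in\Gamma$. Taking $T=\id$, we see that all the maps $k_\gamma$, $k'_\gamma$ coincide. Their common value lies in $H$ and commutes with $\End(W)$, so it is the identity.

Therefore $p_{\eta\gamma,j}\theta=p_{\gamma,j}$, and $\pi(\gamma,j,c)=(\eta\gamma,j,c')$ for some $c'$. By \eqref{eq:theta}, $h_{(\gamma,j,c)}$ is the scalar $c'/c$. It follows that $c'=c$ and $h_{(\gamma,j,c)}=\id$.
\end{proof}

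\begin{theorem}\label{th:finite3}
Over an algebraically closed field of characteristic $3$, every finite group is the automorphism group of a perfect central extension of a direct sum of copies of $\cC^0\cong\frpsl_3(\FF)$.
\end{theorem}
\begin{proof}
The Lie algebra $\cC^0$ is simple, and restriction identifies $\Aut(\cC)$ with $\Aut(\cC^0)$ and $\Der(\cC)$ with $\Der(\cC^0)$ (see \cite[\S 3]{CE}). Thus automorphisms and derivations of $\cC^0$ leave the norm invariant.

The group $H\bydef\Aut(\cC)$, of type $G_2$, is simple as an abstract group. It acts nontrivially on the seven-dimensional space $W\bydef\Der(\cC)/\ad_{\cC^0}$, whose nonzero weights are the long roots. Hence $H$ embeds in $\GL(W)$ and contains no nontrivial scalars.

Given a finite group, take $X$ and $U$ as in Lemma \ref{le:wreath}. Automorphisms of $\frg\bydef(\cC^0)^X$ permute its simple ideals, so $\Aut(\frg)=H\wr\Sym(X)$. Now apply Lemma \ref{le:central}, with $\cD=\Der(\cC)^X$ and with $b$ the orthogonal sum of copies of $b_q$.
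\end{proof}

\smallskip

\subsection{A group that does not occur}

In characteristic $3$, if $X$ is a derivation of a Lie algebra $\cL$ with $X^3=0$, then $\exp(tX)\bydef\id+tX+\frac12t^2X^2$ is an automorphism for all $t\in\FF$ provided that
\begin{equation}\label{eq:exp}
[X^2a,Xb]+[Xa,X^2b]=0=[X^2a,X^2b]\qquad\text{for all }a,b\in\cL.
\end{equation}
This is clear if $X^2(\cL)$ is central. It also holds if $X=\ad_e$ with $e$ extremal: writing $X^2a=f(a)e$, the first expression is $f(a)X^2b-f(b)X^2a=0$.

In the next proof, the first two steps are familiar arguments from the theory of sandwiches of Kostrikin and Zelmanov. The fourth adapts the usual argument on minimal inner ideals (compare \cite{Benkart}). Details are included because of the small characteristic.

\begin{theorem}\label{th:spin}
Over an algebraically closed field of characteristic $3$, the algebraic group $\Spin_{18}$ is not the automorphism group of any Lie algebra.
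\end{theorem}
\begin{proof}
Suppose that $G\bydef\Aut(\cL)$ is isomorphic to $\Spin_{18}$. Let $Z$ be the center of $\cL$, and put $\bar\cL=\cL/Z$.

\begin{romanenumerate}
\item \emph{$\bar\cL$ has no nonzero sandwiches.}

If $c$ is a sandwich, then $0=\ad_{[c,[c,a]]}=-2\,\ad_c\ad_a\ad_c$ for all $a$. It follows that the bracket of two sandwiches is a sandwich. By Jacobson's theorem on weakly closed sets of nilpotent operators \cite[Chapter II]{Jacobson}, the operators $\ad_c$ generate a nilpotent associative algebra on $\bar\cL$.

The corresponding inner derivations $X$ of $\cL$ therefore generate a nilpotent associative algebra $\cN$, which is normalized by $G$. For each of them $X^2(\cL)\subseteq Z$, so $\exp(tX)\in G$. A nonzero sandwich would thus make $G\cap(\id+\cN)$ an infinite normal unipotent subgroup of $G$.

\item \emph{Any minimal ideal $S$ of $\bar\cL$ is simple and has no nonzero sandwiches.}

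By (i), $\bar\cL$ has no nonzero abelian ideals, so $S$ has trivial center. Identify the elements of $S$ with their adjoint operators on $S$. Let $c\in S$ satisfy $c^2=0$, so that $csc=0$ for all $s\in S$. For $d\in\bar\cL$ and $y=[d,c]$, taking commutators with $\ad_d$ gives
\[
cy=-yc,\qquad csy=-ysc\quad(s\in S).
\]
With $s=y$, these imply $cy^2=0$. The element $w=[c,y]=2cy$ satisfies $w^2=0$. For $d'\in\bar\cL$ and $y'=[d',c]$ we then obtain
\[
[w,[d',w]]=2w[d',w]=8cy\bigl(y'y+c[d',y]\bigr)=8cyy'y=-8y'ycy=8y'cy^2=0.
\]
So $w$ is a sandwich of $\bar\cL$, and $w=0$. As $d$ is arbitrary, $c$ is a sandwich of $\bar\cL$, and $c=0$. Block's theorem now shows that $S$ is simple.

\item \emph{Choice of a minimal ideal and of a weight.}

Being connected, $G$ preserves each of the finitely many minimal ideals of $\bar\cL$. Let $\zeta$ generate the kernel of $\Spin_{18}\to\mathrm{SO}_{18}$, and suppose that $\zeta$ acts trivially on all these ideals. Their sum has zero centralizer, so $\zeta$ acts trivially on $\bar\cL$. The $(-1)$-eigenspace of $\zeta$ on $\cL$ is then a nonzero central direct summand. Scaling it gives automorphisms of determinant different from $1$, which is impossible because $G$ is perfect.

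Fix a minimal ideal $S$ on which $\zeta$ acts nontrivially. Let $S=\bigoplus S_\mu$ be its weight decomposition relative to a maximal torus of $G$. In the usual coordinates in $\RR^9$, the roots have squared length $2$, while $S$ has a weight with all its coordinates in $\frac12+\ZZ$. Hence a weight $\lambda$ of $S$ of maximal length has squared length at least $9/4$, and is not a root.

For any weight $\mu\ne-\lambda$ of $S$ we have $\lvert 2\lambda+\mu\rvert>\lvert\lambda\rvert$, so
\begin{equation}\label{eq:long}
[S_\lambda,[S_\lambda,S_\mu]]=0\qquad\text{if }\mu\ne-\lambda.
\end{equation}
The weights of $S$ span $\RR^9$, since they are permuted by the Weyl group. Thus, for any proper subspace $P$ of $\RR^9$, the sum $\sum_{\mu\notin P}S_\mu+\sum_{\mu,\mu'\notin P}[S_\mu,S_{\mu'}]$ is a nonzero ideal of $S$. If $\lambda\in P$, we deduce that
\begin{equation}\label{eq:generation}
S_{-\lambda}=\sum_{\mu\notin P}[S_\mu,S_{-\lambda-\mu}].
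\end{equation}

\item \emph{There is $0\ne e\in S_\lambda$ with $\ad_e^2(S)=\FF e$.}

Choose $0\ne x\in S_\lambda$ such that $B\bydef X^2(S)=X^2(S_{-\lambda})$ has minimal dimension, where $X=\ad_x\vert_S$. Then $X^3=0$, and $B\ne0$ by (ii). Let $a,b\in S_{-\lambda}$, and put $u=X^2a$ and $v=X^2b$. We claim that
\begin{equation}\label{eq:jordan}
[u,Xb]=-[Xa,v].
\end{equation}
By \eqref{eq:generation} we may assume that $a=[s,s']$, for weight vectors $s,s'$ with weights outside $\RR\lambda$. By \eqref{eq:long}, the elements $X^2s$, $[Xs,v]$ and $X^2[s,b]$ are zero, and hence $2[Xs,Xb]=-[s,v]$. The same holds for $s'$. Since $u=2[Xs,Xs']$, both sides of \eqref{eq:jordan} equal $-[[s,v],Xs']-[Xs,[s',v]]$.

Equation \eqref{eq:jordan} gives $[u,Xb]=-X^2[a,Xb]$. Hence $[B,Xb]\subseteq B$ for all $b\in S_{-\lambda}$, and $[B,Xb]=0$ if $v=0$. Applying $X^2$ to $[a,b]=0$ gives $[u,b]=-[a,v]-2[Xa,Xb]$. As $[u,v]=0$,
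\[
[u,[u,b]]=-[[u,a],v]-2[u,[Xa,Xb]].
\]
Here $[u,a]=X[Xa,a]$ lies in $X(S_{-\lambda})$. So $[u,[u,b]]$ lies in $B$, and it vanishes if $v=0$.

Therefore, for each $u\in B$, the operator $\ad_u^2$ induces a linear map $S_{-\lambda}/(S_{-\lambda}\cap\ker X^2)\to B$ between spaces of equal dimension. By minimality, this map is bijective for $u\ne0$. Its determinant is a homogeneous polynomial of positive degree on $B$ with no nontrivial zeros. Hence $\dim B=1$, and we take $e$ spanning $B$.

\item \emph{The element $e$ lifts to an extremal element of $\cL$.}

Let $\tilde S$ be the preimage of $S$ in $\cL$, and let $E$ be the inner derivation of $\cL$ defined by any preimage of $e$. Choose $a\in\tilde S_{-\lambda}$ such that $\frac12E^2a$ is a preimage of $e$. From now on $e$ denotes this preimage. Then $E^2(\tilde S)\subseteq\FF e+Z$.

Let $d\in\cL$ have weight $\nu$, and put $y=Ed$, $w=E^2d$ and $P=\RR\lambda+\RR\nu$. If $s\in\tilde S$ has weight outside $P$, then $E^2s$, $E^2[s,d]$ and $E^2[s,y]$ are central by \eqref{eq:long}. So $2[Es,y]+[s,w]\in Z$, and
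\[
E[s,y]=[Es,y]+[s,w]\equiv-[Es,y]\pmod Z.
\]
By \eqref{eq:generation}, $a\equiv\sum_i[s_i,s_i']$ modulo $Z$, for weight vectors $s_i,s_i'\in\tilde S$ with weights outside $P$. Then $e=\sum_i[Es_i,Es_i']$, and
\[
\begin{split}
w=[e,y]&=\sum_i\bigl([Es_i,[Es_i',y]]-[Es_i',[Es_i,y]]\bigr)\\
&=-\sum_i\bigl([Es_i,E[s_i',y]]-[Es_i',E[s_i,y]]\bigr)=-\tfrac12E^2[a,y].
\end{split}
\]
Hence $w\in\gamma e+Z$ for some $\gamma\in\FF$. It follows that $E^2[a,y]=2w+2[Ea,w]=2w-4\gamma e$. So $w=-w+2\gamma e$, that is, $w=\gamma e$. Thus $E^2(\cL)\subseteq\FF e$.
\end{romanenumerate}

By \eqref{eq:exp}, $\exp(tE)\in G$ for all $t\in\FF$. So $E$ is a nonzero element of weight $\lambda$ in the Lie algebra of $G$. This is a contradiction, since $\lambda$ is neither zero nor a root.
\end{proof}

\medskip

\section{Characteristic $2$}\label{se:char2}

Throughout this section $\FF$ is a field of characteristic $2$, arbitrary unless otherwise stated. For a vector space $A$, denote by $S^2A$ its second symmetric power, and by $\Sq(A)$ the span in $S^2A$ of the squares $a^2$. The map $a\mapsto a^2$ is additive and injective. The squares of the elements of a basis of $A$ form a basis of $\Sq(A)$, so this subspace is compatible with extension of scalars.

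\subsection{A central extension in type $D_4$}

Let $V$ be an eight-dimensional vector space with a nondegenerate alternating form $b$, such as a Cayley algebra with the form $b_q$. The Poisson bracket
\[
[xy,zw]=b(x,z)yw+b(x,w)yz+b(y,z)xw+b(y,w)xz
\]
makes $S^2V$ a Lie algebra. It has a representation on $V$ given by
\[
\rho(xy)v=b(x,v)y+b(y,v)x,
\]
and $b(\rho(s)v,v')=b(v,\rho(s)v')$ for all $s\in S^2V$ and $v,v'\in V$. The kernel of $\rho$ is $\Sq(V)$, which is central.

The linear form $xy\mapsto b(x,y)$ vanishes on all brackets. Let $\frs$ be its kernel, an ideal containing $\Sq(V)$, and put $\frd\bydef\rho(\frs)$. Modulo its center, $\frs$ is the classical simple Lie algebra of type $D_4$. It is one of the exceptional central extensions that arise in \cite{vdK}. Only the following elementary properties are needed.

\begin{lemma}\label{le:s}
With the notation above:
\begin{enumerate}
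\item The Lie algebra $\frs$ is perfect, and $\id_V\in\frd$.
\item For any $x\in V$, there are $s,t\in\frs$ such that $[s,t]=x^2$ and $\rho(s)\rho(t)v=b(x,v)x$ for all $v\in V$.
\item The associative algebra generated by $\frd$ is $\End(V)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\{x_i,y_i:1\leq i\leq4\}$ be a symplectic basis. If $u,v$ are basis vectors and the index $l$ occurs in neither of them, then $ux_l,vy_l\in\frs$ and
\[
[ux_l,vy_l]=uv+b(u,v)x_ly_l.
\]
These elements span $\frs$. Moreover, $\sum_ix_iy_i$ lies in $\frs$ and acts as the identity. This proves (1).

For (2), choose $y,w$ orthogonal to $x$ with $b(y,w)=1$, and take $s=xy$ and $t=xw$.

Composing two of the maps in (2), we see that the algebra generated by $\frd$ contains $v\mapsto b(x',v)x$ whenever $b(x,x')\ne0$. These maps span $\End(V)$, which proves (3).
\end{proof}

\smallskip

\subsection{Arbitrary algebraic groups}

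Let $\bG$ be an affine group scheme of finite type over $\FF$. We first describe $\bG$, up to scalars, by linear and quadratic conditions. This is a variant of Chevalley's description of algebraic groups as stabilizers, which is also the starting point in \cite{GP}. We refer to \cite{Waterhouse} for the basic facts on Hopf algebras.

\begin{lemma}\label{le:data}
There are a finite-dimensional $\bG$-module $A$, pairwise different nonzero submodules $M_1=A,M_2,\ldots,M_n$, and submodules $R$ and $Y$ of $S^2A$ with the following properties:
\begin{enumerate}
\item The representation of $\bG$ on $A$ is a closed embedding.
\item The action of $\bG$ on $Y$ is trivial, $\dim Y\geq4n(n+1)$, and the sum $R+Y+\Sq(A)$ is direct.
\item Let $\KK$ be a field extension of $\FF$. If $h\in\GL(A\otimes\KK)$ stabilizes $R\otimes\KK$ and all the $M_j\otimes\KK$, then $h=\lambda\gamma$ for some $\lambda\in\KK^\times$ and $\gamma\in\bG(\KK)$.
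\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Delta$ and $\varepsilon$ be the comultiplication and counit of $\FF[\bG]$. Choose a finite-dimensional subcoalgebra $B_0$ that contains $1$ and generates $\FF[\bG]$ as an algebra, and a basis $z_1,\ldots,z_m$ of $B_0$. Take $d\geq1$ such that the ideal of relations among the $z_i$ is generated by polynomials of degree at most $d$. The span $B$ of the monomials of degree at most $d$ in the $z_i$ is a subcoalgebra.

The group scheme $\bG$ acts on $B$ by right translations, $\gamma\cdot z=(\id\otimes\gamma)\Delta(z)$. This representation is a closed embedding, since its matrix coefficients span $B$. It commutes with the operators $l_\xi\bydef(\xi\otimes\id)\Delta$, for $\xi\in B^*$.

Let $E$ be a trivial module with basis $e_1,\ldots,e_N$, where $N$ will be fixed below. Put $M=B\oplus E$, $e_0=1\in B$ and $e_{N+1}=0$. Consider the following endomorphisms of the $\bG$-module $M$:
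\begin{itemize}
\item the identity and the projection onto $B$;
\item the two maps that vanish on $B$ and are given on $E$ by $e_k\mapsto e_{k+1}$ and by $e_k\mapsto e_{k-1}$, for $1\leq k\leq N$;
\item the maps $l_\xi$, extended by zero on $E$, for $\xi$ in a basis of $B^*$.
\end{itemize}
Let $A=M\oplus M'$, where primes denote a second copy. Let $M_1,\ldots,M_n$ list, without repetitions, the submodules $A$, $M$, $M'$ and the graphs of these endomorphisms. Since $n\leq\dim B+7$ for any $N$, we may fix $N$ so that $N\geq4n(n+1)$.

Identify $BB'\subseteq S^2A$ with $B\otimes B$, and let $R\subseteq BB'$ be the kernel of the multiplication map $B\otimes B\to\FF[\bG]$. Let $Y\subseteq EE'$ be the span of the $e_ke_k'$, for $1\leq k\leq N$. As $\Sq(A)\subseteq S^2M\oplus S^2M'$, properties (1) and (2) hold.

For (3), extend scalars to $\KK$. Since $h$ stabilizes the $M_j$, we have $h=g\oplus g$, where $g\in\GL(M)$ commutes with all the listed endomorphisms. So $g$ preserves $B$ and $E$. The first shift gives $ge_N=\lambda e_N$ for some $\lambda\in\KK^\times$, and the second then gives $ge_k=\lambda e_k$ for $0\leq k\leq N$. Dividing by $\lambda$, we may assume that $g$ fixes $1$ and is the identity on $E$.

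Put $\phi=\varepsilon\circ g\vert_B$. For $z\in B$ and $\xi\in B^*$,
\[
\xi(gz)=\varepsilon(l_\xi gz)=\varepsilon(gl_\xi z)=(\xi\otimes\phi)\Delta(z),
\]
so $g\vert_B=(\id\otimes\phi)\Delta$. Since $g\otimes g$ preserves $R$ and $\varepsilon$ is multiplicative, $\phi\otimes\phi$ vanishes on $R$. Also $\phi(1)=1$. Hence $\phi(yz)=\phi(y)\phi(z)$ whenever $y$, $z$ and $yz$ lie in $B$.

It follows that $\phi\bigl(F(z_1,\ldots,z_m)\bigr)=F\bigl(\phi(z_1),\ldots,\phi(z_m)\bigr)$ for every polynomial $F$ of degree at most $d$. By the choice of $d$, $\phi$ extends to an algebra homomorphism $\gamma:\KK[\bG]\to\KK$. Then $h$ is the action of $\gamma\in\bG(\KK)$.
\end{proof}

We can now define the Lie algebra. Put $r=n(n+1)/2$, and let $A_1=A,A_2,\ldots,A_r$ be a list in which each $M_j$ occurs exactly $j$ times. Put $Z\bydef S^2A/R$, and keep the notation $aa'$ for the class in $Z$ of a product. Since $\dim Y\geq8r$, there are injective linear maps $\iota_i:\Sq(V)\to Z$, with values in the image of $Y$, such that
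\begin{equation}\label{eq:direct}
\Sq(A)\oplus\iota_1(\Sq(V))\oplus\cdots\oplus\iota_r(\Sq(V))\subseteq Z.
\end{equation}

Write $N_i=V\otimes A_i$, and consider the external direct sum
\[
\frn\bydef N_1\oplus\cdots\oplus N_r\oplus Z.
\]
Make it a nilpotent Lie algebra by declaring that $Z$ is central, that $[N_i,N_j]=0$ for $i\ne j$, and that on each $N_i$
\begin{equation}\label{eq:heisenberg}
[v\otimes a,v'\otimes a']=b(v,v')\,aa'\in Z.
\end{equation}
The direct sum $\frs^r$ acts on $\frn$ by derivations: its $i$th summand acts by $\rho\otimes\id$ on $N_i$, and trivially on $Z$ and on the other $N_j$. Denote by $s_{(i)}$ the copy of $s\in\frs$ in the $i$th summand. The elements $w_{(i)}-\iota_i(w)$, for $w\in\Sq(V)$ and $1\leq i\leq r$, span a central ideal $I$ of $\frs^r\ltimes\frn$. Define
\begin{equation}\label{eq:L}
\cL\bydef(\frs^r\ltimes\frn)/I.
\end{equation}
The algebra $\frn$ embeds in $\cL$, and
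\[
\bar\cL\bydef\cL/Z=\frl_1\oplus\cdots\oplus\frl_r,\qquad\frl_i\bydef\frd\ltimes N_i,
\]
where $N_i$ is now an abelian ideal.

Let $\bG$ act trivially on $V$ and $\frs$, and in the given way on the $A_i$ and on $Z$. This action preserves all the brackets and fixes $I$ pointwise. So $\bG$ acts on $\cL$ by automorphisms.

\begin{theorem}\label{th:main}
Let $\bG$ be an affine group scheme of finite type over a field $\FF$ of characteristic $2$. The Lie algebra $\cL$ in \eqref{eq:L} is perfect, the morphism $\bG\to\AAut(\cL)$ is a closed embedding, and
\[
\Aut(\cL\otimes_\FF\KK)=\bG(\KK)
\]
for every field extension $\KK$ of $\FF$. In particular, over an algebraically closed field of characteristic $2$, every linear algebraic group is isomorphic, as an algebraic group, to the automorphism group of a perfect Lie algebra.
\end{theorem}
\begin{proof}
By Lemma \ref{le:s}(1), $[\cL,\cL]$ contains the copies of $\frs$ and the $N_i$. It also contains $Z=[N_1,N_1]$. So $\cL$ is perfect. The morphism is a closed embedding because $V\otimes A$ is a submodule of $\cL$.

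Consequently, an automorphism of $\cL\otimes_\FF\KK$ lies in $\bG(\KK)$ as soon as it comes from a point of $\bG$ over an algebraic closure of $\KK$. We may thus assume that $\KK$ is algebraically closed, and we extend scalars to $\KK$ without changing the notation. Let $\varphi$ be an automorphism of $\cL$. The proof that $\varphi\in\bG(\KK)$ has four steps.

\begin{romanenumerate}
\item \emph{$\varphi$ preserves $Z$ and permutes the ideals $\frl_i$ of $\bar\cL$.}

The centralizer of $\id_V$ in $\frl_i$ is $\frd$, which acts faithfully on $N_i$. So $\bar\cL$ has trivial center, and $Z$ is the center of $\cL$. Let $\bar\varphi$ be the induced automorphism of $\bar\cL$.

An abelian ideal of $\bar\cL$ acts nilpotently on each $N_i$. It therefore acts trivially, since $V$ is irreducible by Lemma \ref{le:s}(3). Hence $\bigoplus N_i$ is the largest abelian ideal of $\bar\cL$. The $N_i$ are its isotypic components as an $\bar\cL$-module, so $\bar\varphi(N_i)=N_{\pi(i)}$ for a permutation $\pi$. Finally, $\frl_i$ is the derived algebra of the centralizer of $\sum_{j\ne i}N_j$, so $\bar\varphi(\frl_i)=\frl_{\pi(i)}$.

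\item \emph{$\bar\varphi\vert_{N_i}=g_i\otimes h_i$, for an isometry $g_i$ of $(V,b)$ and a linear isomorphism $h_i:A_i\to A_{\pi(i)}$.}

The isomorphism $\frl_i\to\frl_{\pi(i)}$ induces an automorphism $\alpha_i$ of $\frd$. The map $\psi=\bar\varphi\vert_{N_i}$ satisfies $\psi(d\otimes\id)\psi^{-1}=\alpha_i(d)\otimes\id$ for $d\in\frd$. By Lemma \ref{le:s}(3), conjugation by $\psi$ induces an automorphism of $\End(V)$, which is conjugation by some $g_i\in\GL(V)$. Then $(g_i^{-1}\otimes\id)\psi$ commutes with $\End(V)$, so $\psi=g_i\otimes h_i$. Moreover, $\alpha_i(d)=g_idg_i^{-1}$.

Since $g_i$ normalizes $\frd$, the form $b(g_iv,g_iv')$ is $\frd$-invariant. By Schur's lemma it is a multiple of $b$. Rescaling $g_i$ and $h_i$, we may assume that $g_i$ is an isometry.

\item \emph{After composing $\varphi$ with an element of $\bG(\KK)$, all the $h_i$ are equal to a single scalar $\lambda$.}

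By \eqref{eq:heisenberg},
\begin{equation}\label{eq:onZ}
\varphi(aa')=h_i(a)h_i(a')\qquad\text{for all }a,a'\in A_i.
\end{equation}
Comparing dimensions gives $A_{\pi(1)}=A$, so $h\bydef h_1\in\GL(A)$. Equation \eqref{eq:onZ} for $i=1$ shows that $h$ stabilizes $R$ and induces $\varphi\vert_Z$.

For $a\in A_i$ we have $h_i(a)^2=\varphi(a^2)=h(a)^2$ in $Z$. Since $\Sq(A)$ embeds in $Z$, this gives $h_i=h\vert_{A_i}$. Thus $h(A_i)=A_{\pi(i)}$ for all $i$. The subspaces $M_j$ occur with different multiplicities in the list of the $A_i$, so $h$ stabilizes each $M_j$.

By Lemma \ref{le:data}(3), $h=\lambda\gamma$ with $\gamma\in\bG(\KK)$. Replace $\varphi$ by $\gamma^{-1}\varphi$. Then $h_i=\lambda\,\id$ for all $i$, and $\varphi\vert_Z=\lambda^2\id$.

\item \emph{Now $\varphi$ is the identity.}

Fix $i$, and write $g=g_i$. The image of $\id_V\in\frl_i$ under $\bar\varphi$ is $\id_V+u\in\frl_{\pi(i)}$, for some $u=\sum_kv_k\otimes a_k\in N_{\pi(i)}$. For $d\in\frd\subseteq\frl_i$, put $d'=gdg^{-1}$. The element $\bar\varphi(d)$ lies in $d'+N_{\pi(i)}$ and commutes with $\id_V+u$. Therefore
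\begin{equation}\label{eq:ond}
\bar\varphi(d)=d'+d'u.
\end{equation}

Let $x\in V$, and choose $s,t\in\frs$ as in Lemma \ref{le:s}(2). Let $x'$, $s'$, $t'$ be their images under $g$. As $g$ is an isometry, $[s',t']=x'^2$ and $\rho(s')\rho(t')v=b(x',v)x'$. Writing the action of $\frs$ by juxtaposition, \eqref{eq:ond} gives
\[
\varphi(s_{(i)})\equiv s'_{(\pi(i))}+s'u,\qquad
\varphi(t_{(i)})\equiv t'_{(\pi(i))}+t'u\pmod Z.
\]
We compute the bracket of these two elements in $\cL$. The mixed terms add up to $[s',t']u=0$, while
\[
\begin{split}
[s'u,t'u]&=\sum_{k,l}b\bigl(v_k,\rho(s')\rho(t')v_l\bigr)a_ka_l\\
&=\sum_{k,l}b(x',v_k)b(x',v_l)a_ka_l=\Bigl(\sum_kb(x',v_k)a_k\Bigr)^2.
\end{split}
\]
On the other hand, $[s_{(i)},t_{(i)}]=\iota_i(x^2)$ lies in $Z$, where $\varphi$ acts as $\lambda^2$. Hence
\[
\lambda^2\iota_i(x^2)=\iota_{\pi(i)}\bigl((gx)^2\bigr)+\Bigl(\sum_kb(gx,v_k)a_k\Bigr)^2
\]
for all $x\in V$.

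The sum \eqref{eq:direct} is direct. So $\pi(i)=i$, and for all $x$ we have $gx=\lambda x$ and $\sum_kb(gx,v_k)a_k=0$. The last condition means that $u=0$. Since $g$ is an isometry, $\lambda^2=1$, and so $\lambda=1$. Thus $\bar\varphi=\id$. Then $\varphi$ fixes every bracket in $\cL$, and $\varphi=\id$ because $\cL$ is perfect.
\end{romanenumerate}

For the last assertion, note that a closed embedding of a smooth group scheme which is bijective on points over an algebraically closed field is an isomorphism onto the reduced subscheme of its target.
\end{proof}

\begin{remark}
In any other characteristic, the elements of the $N_i$ would exponentiate to automorphisms. Step (iv) shows what prevents this here: such a map would change the central extension of $\frd$ by a nonzero square. These elements still give inner derivations, so the group scheme $\AAut(\cL)$ is strictly larger than $\bG$, although both have the same points over every field.
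\end{remark}

Let $\FF_{\text{sep}}$ be a separable closure of $\FF$. The equality $\Aut(\cL\otimes_\FF\FF_{\text{sep}})=\bG(\FF_{\text{sep}})$ is compatible with the Galois action. Galois descent (see \cite[Chapters 17 and 18]{Waterhouse}) then gives the following result.

\begin{corollary}\label{co:forms}
Let $\bG$ be a smooth affine algebraic group over a field $\FF$ of characteristic $2$, and let $\cL$ be as in \eqref{eq:L}. The isomorphism classes of Lie algebras over $\FF$ that become isomorphic to $\cL$ over $\FF_{\text{sep}}$ are in bijection with $H^1(\FF,\bG)$. If $\FF$ is perfect, these are all the twisted forms of $\cL$.
\end{corollary}

For $\bG$ split of type $G_2$, the set $H^1(\FF,\bG)$ classifies Cayley algebras. So Cayley algebras in characteristic $2$ are classified by twisted forms of a suitable Lie algebra, even though their Lie algebras of derivations are all isomorphic \cite[\S 4]{CE}.

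\smallskip

\subsection{Algebras close to simple ones}

The algebras in Theorem \ref{th:main} have a large radical. For finite groups this can be avoided. Assume from now on that $\FF$ is algebraically closed. A Lie algebra is called semisimple if it has no nonzero solvable ideals.

\begin{theorem}\label{th:semisimple}
Over an algebraically closed field of characteristic $2$, every finite group is the full automorphism group of a semisimple restricted Lie algebra whose minimal ideals are isomorphic to $\Der(\cC)\cong\frpsl_4(\FF)$.
\end{theorem}
\begin{proof}
By \cite[\S 4]{CE}, $S\bydef\Der(\cC)$ is isomorphic to the second derived algebra $\frsp_6(\FF)^{(2)}$, whose centralizer in $\frsp_6(\FF)$ is $\FF I_6$. Its automorphism group is the simple group $H\bydef\mathrm{PGSp}_6(\FF)$, acting by conjugation.

Let $b$ be the alternating form defining $\frsp_6(\FF)$. The derived algebra $\frsp_6(\FF)^{(1)}=\frsp_6(\FF)^{(2)}\oplus\FF I_6$ consists of the endomorphisms $f$ with $b(fv,v)=0$ for all $v$. It contains $f^2$ for every $f\in\frsp_6(\FF)$, since $b(f^2v,v)=b(fv,fv)=0$. Hence $\frp\bydef\frsp_6(\FF)/\FF I_6$ is a subalgebra of $\Der(S)$ in which all brackets and squares lie in $S$.

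The group $H$ acts nontrivially on $W\bydef\frp/S$, whose weights are the long roots of $C_3$. So $H$ embeds in $\GL(W)$ and contains no nontrivial scalars. Given a finite group $\Gamma$, take $X$ and $U$ as in Lemma \ref{le:wreath}, and let $\cL$ be the preimage of $U$ in $\frp^X$.

Then $\cL$ is a restricted subalgebra, and the centralizer of $S^X$ in $\cL$ is zero. So the minimal ideals of $\cL$ are the copies of $S$, and $\cL$ is semisimple. For the same reason, restriction to $S^X$ identifies $\Aut(\cL)$ with the normalizer of $\cL\subseteq\Der(S^X)$ in $\Aut(S^X)=H\wr\Sym(X)$. This normalizer is the stabilizer of $U$, which is isomorphic to $\Gamma$.
\end{proof}

\begin{remark}
With the definition used in characteristic $2$ \cite{CI}, an extremal element $x$ comes with a linear form $g_x$ such that $y\mapsto y+t[x,y]+t^2g_x(y)x$ is an automorphism for all $t$. Hence the semisimple algebras in Theorem \ref{th:semisimple} contain no nonzero extremal elements.
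\end{remark}

\begin{theorem}\label{th:quasisimple}
Over an algebraically closed field of characteristic $2$, there is a perfect Lie algebra of dimension $29$ that is simple modulo its center and has trivial automorphism group.
\end{theorem}
\begin{proof}
Let $H$ be the simple algebraic group of type $F_4$, and let $\frf$ be its Lie algebra. The short root spaces generate the only nonzero proper ideal $\frg$ of $\frf$. This is the classical simple Lie algebra of type $D_4$, of dimension $26$, and $\Aut(\frg)=H$ (see \cite{Steinberg,Hogeweij}). In particular, $\frf$ embeds in $\Der(\frg)$.

As an $H$-module, $\frg$ is the space of trace zero elements of the Albert algebra. So it has an $H$-invariant quadratic form with nondegenerate polar form $b$, and $b(dx,x)=0$ for $d\in\frf$ and $x\in\frg$. The quotient $\frf/\frg$ is an irreducible $H$-module of dimension $26$.

The Grassmannian of three-dimensional subspaces of $\frf/\frg$ has dimension $69>\dim H$. Guralnick and Lawther \cite[\S 1.1]{GL} determined the generic stabilizers of simple algebraic groups on the Grassmannians of their irreducible modules. For type $F_4$, the generic stabilizer is trivial whenever the Grassmannian has larger dimension than the group. Hence $\frf/\frg$ has a three-dimensional subspace $U$ with trivial stabilizer in $H$. Lemma \ref{le:central}, with $\cD=\frf$, gives the required algebra.
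\end{proof}

\end{document}
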